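\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Var}{{\rm Var}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]

\title{Exact Asymptotics for Early and Late Cancer Recurrence\\ on the Whole Time Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-type branching process in which a declining population of drug-sensitive cells produces drug-resistant mutants. Recurrence occurs when the resistant population exceeds a fixed proportion of the initial tumor size. Hanagal, Leder and Wang found the exponential decay rate of the probability that recurrence is early by a fixed amount of time. We determine both tails of the recurrence time up to a factor $1+o(1)$, on the whole time axis. We assume only that mutations are rare, that the expected number of resistant clones diverges, and that the resistant population starts a fixed fraction below the threshold. One saddlepoint formula, with a correction for the first passage, holds from time zero until the time at which a tumor that has not yet recurred carries only a bounded number of surviving clones. After that time the tail is given by an explicit series. As consequences we obtain the rate function of late recurrence, the probability of cure, and the decay rate of very early recurrence. We also identify when the limiting rate function gives the correct exponent up to a vanishing error.
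\end{abstract}

\section{Introduction}\label{introduction}

A tumor that shrinks under therapy often grows back from cells that carry a resistance mutation. When the tumor is large, many resistant clones take part in the regrowth, and the time of recurrence is close to a deterministic value. The tails of its distribution describe the patients who relapse unusually early, those who have an unusually long remission, and those who are cured. This work computes these tails in a standard branching process model.

Foo and Leder \cite{FL2013} studied the model through approximations of its sample paths, and in \cite{FL2012} they considered rare events related to early recurrence. Foo, Leder and Zhu \cite{FLZ} allowed mutants to have random fitness and proved a central limit theorem for the time at which resistant cells outnumber sensitive cells. Avanzini and Antal \cite{AA} treated a related model in which relapse is caused by metastases. The closest earlier work is that of Hanagal, Leder and Wang \cite{HLW}. For a mutation rate $\mu n^{-\alpha}$ and three scalings of the initial number of mutants, they found the leading order of the logarithm of the probability that recurrence is early by a fixed time $y>0$. Leder and Wang \cite{LW} built on this result to describe the clonal diversity of a tumor that recurs early. Leder, Sun, Wang and Zhang \cite{LSWZ} bounded the typical fluctuations of the recurrence time and derived consistent estimators of the parameters. We are not aware of a published large deviations result for late recurrence in this model, or of tail asymptotics that are uniform in time.

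Our method starts from the exponential change of measure used for sums of independent variables by Daniels \cite{Daniels} and by Bahadur and Ranga Rao \cite{BR}. In that setting, H\"oglund \cite{Hoglund} gave one formula for small and large deviations, and Jensen \cite{Jensen} studied the uniformity of saddlepoint approximations in the far tail. Davison, Hautphenne and Kraus \cite{DHK} applied such approximations to the transition probabilities of a birth-death process. We also use smoothing in the manner of Stone's local limit theorem \cite{Stone}, the reflection principle for random walks, and the Riccati equation of a two-type process (see Antal and Krapivsky \cite{AK}). Three features of the present problem need separate arguments. The recurrence time is a first passage time. The source of the mutants is itself random. Finally, the changed measure degenerates at both ends of the time axis.

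Theorem \ref{main} gives an asymptotic equivalent for the probability of early recurrence at every time, and for the probability of late recurrence up to an explicit critical time. Theorem \ref{verylate} covers all the remaining times. Neither requires a particular scaling of the mutation rate or of the initial number of mutants. In Theorem \ref{explicit} we evaluate the formula for bounded $y$ of either sign. This recovers the main theorem of \cite{HLW}, extends it to late recurrence, and supplies the prefactor and the next term of the exponent. That term depends on the recurrence threshold and on the turnover of sensitive cells, neither of which enters the rate function.

Section \ref{model} contains the model and the facts we take from the literature. Section \ref{results} states the results and derives Theorems \ref{main} and \ref{verylate} from four propositions. The remaining proofs are in Section \ref{appendix}.

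\section{Model and Previous Results}\label{model}

We use the model of \cite{HLW} with a general mutation rate. The sensitive population $Z_0$ is a birth-death process with $Z_0(0)=n$, birth rate $r_0\ge0$ and death rate $d_0$, where $r=d_0-r_0>0$. There are $X=X(n)\ge 0$ resistant cells at time zero, and new ones arise at rate $uZ_0(t)$, where $u=u_n>0$. Each of these cells founds an independent clone. A clone is a birth-death process with birth rate $r_1$ and death rate $d_1\ge0$, where $\lambda=r_1-d_1>0$. Let $Y(t)$ be the total number of resistant cells. For a fixed $a>0$ the recurrence time is
\[
\gamma=\inf\{t\ge0: Y(t)>an\},
\]
with $\gamma=\infty$ if the tumor never recurs. We write
\[
q=\frac{d_1}{r_1},\qquad M=\lfloor an\rfloor+1,\qquad N=nu,\qquad m=X+\frac{N}{\lambda+r}.
\]
Throughout the paper we assume that, for some fixed $\varepsilon\in(0,1)$,
\begin{equation}\label{H}
u\to0,\qquad m\to\infty,\qquad X\le(1-\varepsilon)M .
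\end{equation}
The first two conditions hold if $u=\mu n^{-\alpha}$ with $\alpha\in(0,1)$. Note that $\gamma$ is the hitting time of $M$.

All limits are taken as $n\to\infty$, and the time $t=t_n$ may depend on $n$ in any way. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. The letters $c$ and $C$ denote positive constants that do not depend on $n$, and inequalities are meant for large $n$.

The mean of the resistant population is
\begin{equation}\label{mean}
\EE Y(t)=me^{\lambda t}-\frac{N}{\lambda+r}e^{-rt}.
\end{equation}
Let $\zeta_n(a)$ and $\zeta$ be the times at which it equals $an$ and $M$. They differ by $O(1/n)$, and
\begin{equation}\label{zeta}
M/m\le e^{\lambda\zeta}\le 2M/m,\qquad \zeta\ge\zeta_0:=-\lambda^{-1}\log(1-\varepsilon/2)>0 .
\end{equation}
The object of this paper is the tail probability
\[
T(t)=\begin{cases}\PP(\gamma\le t),& 0<t\le\zeta,\\ \PP(\gamma>t),& t>\zeta.\end{cases}
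\]

Let $Z$ be a single clone, and put $p_t=(1-e^{-\lambda t})/(1-qe^{-\lambda t})$. Then $\PP(Z(t)=0)=qp_t$ and $\PP(Z(t)=j)=(1-qp_t)(1-p_t)p_t^{j-1}$ for $j\ge1$ (see \cite[Chapter III]{AN}). For $0<z<1/p_t$ the generating function $f_t(z)=\EE z^{Z(t)}$ satisfies
\begin{equation}\label{f}
f_t(z)=1+\frac{(1-qp_t)(z-1)}{1-p_tz},\qquad \frac{f_t(z)-1}{f_t(z)-q}=e^{\lambda t}\,\frac{z-1}{z-q}\quad(z\ne q).
\end{equation}
Given $Z_0$, the mutations form a Poisson process. Hence
\begin{equation}\label{G}
G_t(z):=\EE z^{Y(t)}=f_t(z)^X\,\EE\exp\Big(u\int_0^tZ_0(s)\big(f_{t-s}(z)-1\big)ds\Big).
\end{equation}
The last expectation can be computed from a scalar Riccati equation (Lemma \ref{sensitive}).

We will also need the probability of the event $\mathcal E$ that every clone dies out. Define
\[
r_*=\sqrt{(r_0+d_0+(1-q)u)^2-4r_0d_0},\qquad g_*=\frac{2d_0}{r_0+d_0+(1-q)u+r_*},\qquad \Pi=q^Xg_*^n .
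\]
Then $r\le r_*=r+O(u)$, $1-g_*=O(u)$, and $g_*$ is the only root in $(0,1)$ of $r_0g^2-(r_0+d_0+(1-q)u)g+d_0$. Conditioning on the first jump shows that $g_*$ is the value of $\EE\exp(-(1-q)u\int_0^\infty Z_0)$ for one initial sensitive cell. Thus $\PP(\mathcal E)=\Pi$. A surviving clone grows without bound, and $M$ cells all die out with probability $q^M$. Therefore
\begin{equation}\label{cure}
\Pi-q^M\le\PP(\gamma=\infty)\le\Pi .
\end{equation}
If $q>0$, then \eqref{H} gives $\Pi\ge e^{-Cn}$ and $q^M\le e^{-cn}\Pi$.

Finally we recall the main theorem of \cite{HLW}. For $\theta<1$ and real $y$ let
\begin{align*}
\psi_\theta(s)&=\int_s^\infty e^{-r(v-s)}\frac{(1-q)\theta}{e^{\lambda v}-\theta}\,dv,\qquad
\Phi(\theta)=X\log\frac{1-q\theta}{1-\theta}+N\psi_\theta(0),\\
J(y)&=\sup_{\theta<1}\big[(1-q)m\theta e^{\lambda y}-\Phi(\theta)\big].
\end{align*}
Suppose that $u=\mu n^{-\alpha}$ with $\alpha\in(0,1)$, and that $X=o(n^{1-\alpha})$, $X\sim n^{1-\alpha}$, or $X\sim n^{1-\beta}$ with $0<\beta<\alpha$. In our notation, Theorem 2 of \cite{HLW} states that for each fixed $y>0$,
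\begin{equation}\label{old}
\log\PP(\gamma\le\zeta_n(a)-y)\sim-J(y).
\end{equation}
Our proofs do not use this result.

\section{Results}\label{results}

Let $K_t(\vartheta)=\log G_t(e^\vartheta)$. Define the saddlepoint $z_t$, and the quantities $\sigma_t$ and $I_t$, by
\[
K_t'(\log z_t)=M,\qquad \sigma_t^2=K_t''(\log z_t),\qquad I_t=M\log z_t-\log G_t(z_t).
\]
We also set
\[
\Psi(\omega)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\omega s-s^2/2}ds ,
\]
so that $\Psi(0)=1/2$ and $\omega\Psi(\omega)\to1/\sqrt{2\pi}$ as $\omega\to\infty$. To divide the time axis, define
\begin{equation}\label{kappa}
x=(1-q)Me^{-\lambda t},\qquad \Lambda(x)=(1-q)N\int_0^\infty\frac{x\,e^{-r_*s}}{x+e^{-\lambda s}}\,ds,\qquad \kappa(t)=\Lambda(x)+\frac{Xx}{q+x}.
\end{equation}
The function $\kappa$ is decreasing. Informally, it counts the surviving clones that can still be below the threshold at time $t$. If $x\ge c$, then $\kappa(t)\asymp m$. By \eqref{zeta} this is the case for all $t\le\zeta+O(1)$.

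\begin{theorem}\label{main}
Assume \eqref{H}. Let $t=t_n>0$ be any sequence with $\kappa(t)\to\infty$, and write $z=z_t$. Then
\begin{equation}\label{mainformula}
T(t)\sim\frac{z^2-q}{z-q}\cdot\frac{\log z}{z-1}\cdot\Psi\big(\sigma_t|\log z|\big)\,e^{-I_t},
\end{equation}
where $\log z/(z-1)=1$ at $z=1$. In particular, \eqref{mainformula} holds for $\PP(\gamma\le t)$ uniformly in $0<t\le\zeta$.
\end{theorem}

The theorem reaches far into the late tail. For example, let $u=\mu n^{-\alpha}$, $X=0$ and $r\ne\lambda$. Then $\zeta=\alpha\lambda^{-1}\log n+O(1)$, while $\kappa(t)\to\infty$ exactly when
\[
\Big(\frac1\lambda+\frac{1-\alpha}{r\wedge\lambda}\Big)\log n-t\to\infty .
\]
Later times are treated in Section \ref{sec_late}.

We derive Theorem \ref{main} from three propositions, which are proved in Section \ref{app_main}. The first locates the saddlepoint.

\begin{proposition}\label{saddle}
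For all large $n$, the saddlepoint $z_t$ exists and is unique for every $t>0$. If $t\le\zeta$, then $z_t\ge1$. If $t\ge\zeta$, then $\sqrt q+c\le z_t\le1$.
\end{proposition}

The second describes the population at the single time $t$. Let $\bar T(t)=\PP(Y(t)\ge M)$ for $t\le\zeta$, and $\bar T(t)=\PP(Y(t)<M)$ for $t>\zeta$.

\begin{proposition}\label{fixedtime}
Suppose that $\kappa(t)\to\infty$, and write $z=z_t$. Then
\[
\bar T(t)\sim\frac{z\log z}{z-1}\,\Psi\big(\sigma_t|\log z|\big)e^{-I_t}.
\]
Moreover, for each fixed integer $j$,
\begin{equation}\label{local}
\frac{z^j\,\PP(Y(t)=M+j)}{\bar T(t)}=\frac{|z-1|}{z}+o(1),
\end{equation}
and the left side of \eqref{local} is bounded uniformly in $j$ and $n$.
\end{proposition}

The third is an approximate reflection principle for the paths that reach the threshold and fall back.

\begin{proposition}\label{reflection}
If $\kappa(t)\to\infty$, then
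\[
\PP\big(\gamma\le t,\ Y(t)<M\big)=\sum_{j\ge1}q^j\,\PP(Y(t)=M+j)+o\big(\bar T(t)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{saddle} gives $q/z\le\sqrt q<1$. By Propositions \ref{fixedtime} and \ref{reflection} and dominated convergence,
\[
\PP\big(\gamma\le t,\ Y(t)<M\big)=\Big(\frac{|z-1|}{z}\cdot\frac{q}{z-q}+o(1)\Big)\bar T(t).
\]
We obtain $T(t)$ by adding this probability to $\bar T(t)$ if $t\le\zeta$, and by subtracting it if $t>\zeta$. In both cases
\[
\frac{T(t)}{\bar T(t)}=1+\frac{q(z-1)}{z(z-q)}+o(1)=\frac{z^2-q}{z(z-q)}+o(1).
\]
The last fraction is bounded away from zero by Proposition \ref{saddle}. The theorem now follows from Proposition \ref{fixedtime}.
\end{proof}

\subsection{Results for Very Late Recurrence}\label{sec_late}

When $\kappa(t)$ is bounded, the Gaussian factor in \eqref{mainformula} is replaced by a series. Let
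\[
\rho=\min\{r/\lambda,1\},\qquad W(A,\Lambda)=\sum_{j,k\ge0}\frac{A^j\Lambda^k}{j!\,k!\,\Gamma(1+j+\rho k)} .
\]
One may think of $j$ and $k$ as the numbers of surviving pre-existing and acquired clones.

\begin{theorem}\label{verylate}
Assume \eqref{H}. Let $t=t_n$ be any sequence with $\kappa(t)=O(1)$, and let $x$ and $\Lambda=\Lambda(x)$ be as in \eqref{kappa}.

(1) When $d_1>0$, put $A=(1-q)Xx/q$. Then
\[
\PP(\gamma>t)\sim\Pi\,W(A,\Lambda),\qquad \PP(\gamma=\infty)\sim\Pi .
\]
If also $t=o(n)$, then $\PP(t<\gamma<\infty)\sim\Pi\,(W(A,\Lambda)-1)$.

(2) When $d_1=0$,
\[
\PP(\gamma>t)\sim g_*^n\,x^X\sum_{k\ge0}\frac{\Lambda^k}{k!\,\Gamma(1+X+\rho k)} .
\]
\end{theorem}

Every sequence of times has a subsequence along which $\kappa(t)$ diverges or is bounded. In this sense Theorems \ref{main} and \ref{verylate} determine $T(t)$ for all $t>0$. When $d_1>0$ and $\kappa(t)\to\infty$, we have $\PP(\gamma=\infty)=o(\PP(\gamma>t))$. To see this, compare $t$ with the time at which $\kappa$ equals a large constant. The late tail in Theorem \ref{main} is therefore carried by tumors that do recur.

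\begin{remark}
Let $d_1>0$. If $m$ stays bounded, then $\PP(\gamma=\infty)\ge c$ by \eqref{cure}, so $\gamma$ does not concentrate. Some separation between $X$ and $M$ is also needed. For $X=M-1$ the gambler's ruin formula gives $\PP(\gamma=\infty)\le(1-q+o(1))\Pi$, and Theorem \ref{verylate} fails. We do not treat the case $X/M\to1$.
\end{remark}

The proof uses an estimate at a single time, which is established in Section \ref{app_late}. From now on we write $L(t)=\PP(Y(t)<M)$.

\begin{proposition}\label{tauber}
Suppose that $\kappa(t)=O(1)$. If $d_1>0$, then
\[
L(t)=\Pi+(1+o(1))\,\Pi\,\big(W(A,\Lambda)-1\big)+O(q^M).
\]
If $d_1=0$, then $L(t)$ is equivalent to the right side in Theorem \ref{verylate}(2).
\end{proposition}

We also need to bound the probability of falling back below the threshold. Let $\EE_{i,M}$ denote expectation when $(Z_0,Y)$ starts from $(i,M)$.

\begin{lemma}\label{return}
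Let $q>0$, and define for $\tau\ge0$
\[
w_\tau=\frac{q+\sqrt q\,e^{\lambda\tau/2}}{1+\sqrt q\,e^{\lambda\tau/2}},\qquad B_\tau=\frac q{w_\tau^2},\qquad H(z)=(1-z)\Big(r_1-\frac{d_1}z\Big).
\]
Then $w_\tau f_\tau'(w_\tau)=f_\tau(w_\tau)$, and for every $i$,
\begin{equation}\label{B}
\EE_{i,M}\,w_\tau^{Y(\tau)-M}\le B_\tau^M=\exp\Big(-M\int_0^\tau H(w_s)ds\Big).
\end{equation}
There is a constant $\tau_0$ such that $B_{\tau_0}^M\le e^{-cn}\Pi$.
\end{lemma}

\begin{proof}
The number $w=w_\tau$ solves $(w-q)^2=qe^{\lambda\tau}(1-w)^2$. The second identity in \eqref{f} and its derivative then give $f_\tau(w)=q/w$ and $f_\tau'(w)=q/w^2$. Since $w<1$, mutations only decrease $w^{Y(\tau)}$, so the expectation is at most $(f_\tau(w)/w)^M=B_\tau^M$. Differentiation gives $2w_\tau'/w_\tau=H(w_\tau)$, and $B_0=1$. Finally $B_\tau\downarrow q$, so we can choose $\tau_0$ with $B_{\tau_0}\le q^{1-\varepsilon/2}$. Then $B_{\tau_0}^M\le q^Xq^{\varepsilon M/2}$, while $g_*^n=e^{-o(n)}$.
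\end{proof}

Note that $w_\tau$ increases strictly from $\sqrt q$ to $1$, and that $H$ is positive and strictly decreasing on $[\sqrt q,1)$.

\begin{proof}[Proof of Theorem \ref{verylate}]
If $d_1=0$, then $Y$ is nondecreasing and $\PP(\gamma>t)=L(t)$. Let $d_1>0$ and fix $\eta>0$. The strong Markov property at $\gamma$ and \eqref{B} give
\[
\PP\big(\gamma\le t,\ Y(t+\eta)<M\big)\le B_\eta^M\,\PP(\gamma>t-\tau_0)+B_{\tau_0}^M .
\]
Since $\kappa(t-\tau_0)\le e^{\lambda\tau_0}\kappa(t)$, Proposition \ref{tauber} shows that $\PP(\gamma>t-\tau_0)\le L(t-\tau_0)=O(\Pi)$. Hence, with $c$ depending on $\eta$,
\[
L(t+\eta)-e^{-cn}\Pi\le\PP(\gamma>t)\le L(t).
\]
Replacing $t$ by $t+\eta$ multiplies the bounded quantities $A$ and $\Lambda$ by factors in $[e^{-\lambda\eta},1]$. It therefore multiplies $W-1$ by $1-O(\eta)$. We apply Proposition \ref{tauber} and \eqref{cure}, and then let $\eta\to0$. This gives the first two statements. If $t=o(n)$, then $W-1\ge A+\Lambda\ge cme^{-\lambda t}\ge e^{-o(n)}$. The errors of order $e^{-cn}\Pi$ are then negligible after subtracting $\PP(\gamma=\infty)$, and the third statement follows.
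\end{proof}

\subsection{Explicit Rates and Prefactors}\label{sec_explicit}

We now evaluate \eqref{mainformula} within a bounded distance of $\zeta_n(a)$. Let $\theta_y$ be the maximizer in the definition of $J(y)$, and put
\[
D(\theta,y)=\frac{(1-q^2)\theta^2e^{2\lambda y}}{2a}\,\frac{m^2}{n}-\frac{r_0+d_0}{2}\,\frac{N^2}{n}\int_0^\infty e^{-rs}\psi_\theta(s)^2ds .
\]

\begin{theorem}\label{explicit}
Assume \eqref{H} and $X=o(n)$. For any bounded real sequence $y=y_n$,
\[
T(\zeta_n(a)-y)=\Psi\Big(|\theta_y|\sqrt{\Phi''(\theta_y)}\Big)\exp\Big(-J(y)-D(\theta_y,y)+o(1)+o\big(y^2m^2/n\big)\Big).
\]
\end{theorem}

\begin{proof}
See Section \ref{app_explicit}.
\end{proof}

For fixed $y\ne0$ we have $J(y)\asymp m$, so $\log T(\zeta_n(a)-y)\sim-J(y)$. This is \eqref{old} when $y>0$, and it gives the rate function of late recurrence when $y<0$. Sequences $y\to0$ give the moderate deviations. They also show that $(1-q)\lambda m(\gamma-\zeta_n(a))/\sqrt{\Phi''(0)}$ is asymptotically standard normal.

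If $m=O(\sqrt n)$ and $y\neq0$ is fixed, the theorem reads
\[
T(\zeta_n(a)-y)\sim\frac{e^{-J(y)-D(\theta_y,y)}}{|\theta_y|\sqrt{2\pi\Phi''(\theta_y)}} .
\]
To see the role of $D$, take $u=\mu n^{-\alpha}$ and $X=0$. Then $J(y)$ is exactly $n^{1-\alpha}$ times the rate function of \cite{HLW}. The term $D$ is $n^{1-2\alpha}$ times a constant that vanishes for at most one value of $a$. For the other values of $a$, the factor $e^{-D}$ tends to one if $\alpha>1/2$, is a constant different from one if $\alpha=1/2$, and is a stretched exponential if $\alpha<1/2$.

Our last result concerns recurrence that is early by an unbounded amount.

\begin{corollary}\label{veryearly}
Assume \eqref{H} and $X=o(n)$. If $t>0$ and $\zeta-t\to\infty$, then
\[
\log\PP(\gamma\le t)\sim-an\log\frac{r_1e^{\lambda t}-d_1}{r_1e^{\lambda t}-r_1}.
\]
\end{corollary}

\begin{proof}
See Section \ref{app_explicit}.
\end{proof}

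In this range the leading order depends neither on the mutation rate nor on the initial number of mutants.

\section{Appendix}\label{appendix}

\subsection{Lemmas and Propositions for Proof of Theorem \ref{main}}\label{app_main}

\subsubsection{Results on the Change of Measure}

For a function $k$ on $[0,t]$ let $\|k\|=\sup_{s\le t}\int_s^t|k(v)|e^{-r(v-s)/2}dv$. The first lemma controls the sensitive population.

\begin{lemma}\label{sensitive}
There is $\eta_0>0$, independent of $t$, such that the following holds for continuous $k$ with $\|k\|\le\eta_0$. The equation
\begin{equation}\label{riccati}
-g'=(g-1)(r_0g-d_0)+kg,\qquad g(t)=1,
\end{equation}
has a solution on $[0,t]$ with $|g-1|\le2\|k\|$, even for complex $k$. If $k$ is real, then
\[
g(s)=\EE\Big[\exp\Big(\int_s^tkZ_0\Big)\,\Big|\,Z_0(s)=1\Big].
\]
Under the measure $\QQ$ with density proportional to $\exp(\int_0^tkZ_0)$, the mean $\EE_\QQ Z_0(s)$ is nonincreasing and at most $ne^{-rs/2}$. It is at least $ne^{-rs}$ if $k\ge0$. For every bounded measurable $\tilde k\ge0$,
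\begin{align}
\Var_\QQ\int_0^t\tilde kZ_0&\le C\|\tilde k\|\,\EE_\QQ\int_0^t\tilde kZ_0,\label{var}\\
\EE_\QQ\exp\Big(-\int_0^t\tilde kZ_0\Big)&\le\exp\Big(-\frac12\EE_\QQ\int_0^t\tilde kZ_0\Big)\qquad\text{if }\|\tilde k\|\le\eta_0.\label{laplace}
\end{align}
\end{lemma}

\begin{proof}
In terms of $\psi=g-1$, equation \eqref{riccati} is
\begin{equation}\label{integral}
\psi(s)=\int_s^te^{-r(v-s)}\big[k(v)(1+\psi(v))+r_0\psi(v)^2\big]dv .
\end{equation}
If $|\psi|\le2\|k\|$ on $[s,t]$, the right side has modulus at most $\|k\|(1+2\|k\|)+4r_0\|k\|^2/r\le\frac32\|k\|$. So the solution extends back to time zero with the stated bound.

Let $k$ be real. Consider the birth-death process with per capita rates $r_0g(s)$ and $d_0/g(s)$. These rates are bounded, so it does not explode. By \eqref{riccati}, its likelihood ratio with respect to $Z_0$ on $[0,t]$ is $g(0)^{-n}\exp(\int_0^tkZ_0)$. This identifies $\QQ$, and the same argument on $[s,t]$ gives the formula for $g(s)$.

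Under $\QQ$ the process $Z_0$ is a sum of $n$ independent copies of a process $\tilde Z$ started from one cell. The net growth rate $r_0g-d_0/g$ is at most $-r/2$. If $k\ge0$, then $g\ge1$ and the rate is at least $-r$. This proves the claims about the mean. The ratio $R=\EE\tilde Z^2/\EE\tilde Z$ satisfies $R'\le-rR/2+C$, so it is bounded. Hence $\EE[\tilde Z(s)\tilde Z(v)]\le Ce^{-r(v-s)/2}\,\EE\tilde Z(s)$ for $s\le v$, and
\[
\EE\Big(\int_0^t\tilde k\tilde Z\Big)^2\le C\|\tilde k\|\,\EE\int_0^t\tilde k\tilde Z .
\]
This gives \eqref{var}. Together with $e^{-v}\le1-v+v^2/2$ for $v\ge0$, it also gives \eqref{laplace}.
\end{proof}

Fix $t>0$ and $0<z<1/p_t$. For $s\in[0,t]$ define
\[
h(s)=f_{t-s}(z),\qquad\delta_s=1-p_{t-s}z,\qquad b_j(s)=\EE\big[Z(t-s)^jz^{Z(t-s)};\,Z(t-s)>0\big],
\]
and write $\delta=\delta_0$. The function $\delta_s$ increases from $\delta$ to $1$. The law of $Z$ gives
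\begin{equation}\label{bj}
b_0\le h\le1+b_0,\qquad b_1=\frac{b_0}{\delta_s},\qquad b_2=\frac{(2-\delta_s)b_0}{\delta_s^2},\qquad b_3\le\frac{6b_0}{\delta_s^3}.
\end{equation}
Since $p_t'=r_1(1-p_t)(1-qp_t)$, we have $\delta_s'=r_1b_0(s)\delta_s$. In other words,
\begin{equation}\label{change}
b_0(s)\,ds=\frac{d\delta_s}{r_1\delta_s},\qquad b_1(s)\,ds=\frac{d\delta_s}{r_1\delta_s^2}.
\end{equation}

We call $z$ \emph{admissible} if $z\le1$ or $\delta\ge c_0m/M$, where the constant $c_0$ is chosen below. If $z\le1$, then $\|h\|\le2/r$. In general $\|h\|\le2/r+r_1^{-1}\log(1/\delta)$, by \eqref{bj} and \eqref{change}. Since $M/m\le C/u$, it follows that
\begin{equation}\label{small}
u\|h\|\to0\quad\text{uniformly in $t$ and in admissible $z$}.
\end{equation}
Lemma \ref{sensitive} thus applies with $k=u(h-1)$, and $G_t(z)=f_t(z)^Xg(0)^n$.

For admissible $z$ let $d\QQ=z^{Y(t)}d\PP/G_t(z)$. Under $\QQ$, the process $Z_0$ has the law described in Lemma \ref{sensitive}. Given $Z_0$, the variable $Y(t)$ is a sum of the following independent contributions.
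\begin{itemize}
\item There are $X$ copies of a variable $U$. It is zero with probability $qp_t/f_t(z)$, and otherwise it is geometric on $\{1,2,\dots\}$ with mean $1/\delta$.
\item There is a Poisson process of clones with intensity $uZ_0(s)b_0(s)ds$. A clone born at time $s$ has a geometric size with mean $1/\delta_s$.
\end{itemize}
Consequently $K_t'(\log z)=\EE_\QQ Y(t)=M_1+M_2$, where
\[
M_1=X\frac{zf_t'(z)}{f_t(z)}=\frac{X\,\QQ(U>0)}\delta,\qquad M_2=u\int_0^t\EE_\QQ Z_0(s)\,b_1(s)ds .
\]

\begin{proof}[Proof of Proposition \ref{saddle}]
Uniqueness follows from the strict convexity of $K_t$.

Let $z\ge1$ be admissible. Then $M_1\ge(1-q)X/\delta$. We have $b_1(s)=zf'_{t-s}(z)$, $f_{\tau+1}=f_1\circ f_\tau$, and $f_1'\ge e^\lambda$ to the right of $1$. Hence $b_1(s+1)\le e^{-\lambda}b_1(s)$. By \eqref{change},
\[
\int_0^{1\wedge t}b_1\ge(1-e^{-\lambda})\int_0^tb_1=(1-e^{-\lambda})\frac{1-\delta}{r_1\delta}.
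\]
Since $\EE_\QQ Z_0(s)\ge ne^{-rs}$, we obtain $M_1+M_2\ge c_1m(1-\delta)/\delta$, where $c_1$ does not depend on $c_0$. Choose $c_0=\min\{1/2,c_1/4\}$. Then $M_1+M_2>M$ at every admissible $z\ge1$ with $\delta\le c_0m/M$.

If $t\le\zeta$, then $M_1+M_2\le M$ at $z=1$, so $\delta>c_0m/M$ there. As $z$ increases, the mean reaches $M$ before $\delta$ reaches $c_0m/M$. Thus $z_t\ge1$ exists and is admissible, and
\begin{equation}\label{earlydelta}
M\delta\ge c_0m\qquad\text{at }z=z_t,\ t\le\zeta .
\end{equation}

If $t\ge\zeta$, then $M_1+M_2\ge M$ at $z=1$. For $z<1$ we have $h\le1$ and $\delta\ge1-z$, so
\begin{equation}\label{meanbound}
M_1\le\frac X{1-z},\qquad M_2\le\frac{2N}{r(1-z)} .
\end{equation}
Since $N=o(M)$, the mean is less than $M$ at $z=\varepsilon/2$. Hence $z_t\in[\varepsilon/2,1]$, which settles the case $q=0$. For $q>0$, fix $s_0\ge\zeta_0$ and take $z=w_{t\wedge s_0}\le w_t$. The mean $zf_t'(z)/f_t(z)$ is increasing in $z$, and by Lemma \ref{return} it equals one at $w_t$. So $M_1\le X$, while $M_2=o(M)$ by \eqref{meanbound}. Therefore
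\begin{equation}\label{zw}
z_t\ge w_{t\wedge s_0}\ge w_{\zeta_0}>\sqrt q\qquad\text{for all }t\ge\zeta .
\end{equation}
This completes the proof.
\end{proof}

\subsubsection{Results for Large Times}

The next lemma evaluates $G_t$ near $z=1$. It is used for both Theorem \ref{main} and Theorem \ref{verylate}.

\begin{lemma}\label{transform}
Suppose that $x=O(1)$, and fix $v>0$. There is a sequence $x_v\sim x/v$ such that
\begin{equation}\label{Glate}
G_t(e^{-v/M})=\Big(q+\frac{(1-q)x_v}{1+x_v}\Big)^Xg_*^n\exp\big((1+o(1))\Lambda(x/v)\big).
\end{equation}
If $x\to0$, then $\Lambda(x/v)\sim v^{-\rho}\Lambda(x)$.
\end{lemma}

\begin{proof}
Let $z=e^{-v/M}$ and $x_v=e^{-\lambda t}(z-q)/(1-z)$. By \eqref{f},
\[
\beta(s):=u(h(s)-q)=\frac{(1-q)u\,x_v}{x_v+e^{-\lambda s}} .
\]
At $s=0$ this gives the first factor in \eqref{Glate}. We use the last expression to define $\beta$ on $[0,\infty)$, so that $\Lambda(x_v)=n\int_0^\infty e^{-r_*s}\beta(s)ds$.

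Since $q\le h\le1$, the formula for $g$ in Lemma \ref{sensitive} shows that $\tilde g=g-g_*$ lies in $[0,1-g_*]$. Equation \eqref{riccati} becomes
\begin{equation}\label{linear}
\tilde g'=(r_*-r_0\tilde g-\beta)\tilde g-g_*\beta .
\end{equation}
With $R(s)=\int_0^s(r_0\tilde g+\beta)$, it follows that
\begin{equation}\label{duhamel}
\tilde g(0)=g_*\int_0^te^{-r_*s+R(s)}\beta(s)ds+e^{-r_*t+R(t)}(1-g_*).
\end{equation}
Put $s_*=\lambda^{-1}\log^+(1/x)$, and note that $t-s_*\to\infty$. Integrating \eqref{linear} gives $\frac r2\int_0^s\tilde g\le\tilde g(s)+\int_0^s\beta$. Hence
\[
0\le R(s)\le Cu\big(1+(s-s_*)^+\big).
\]
Also $\beta\asymp u$ on $[s_*,\infty)$, so $\Lambda(x_v)/n\ge cue^{-r_*s_*}$. Removing the factor $e^{R(s)}$ therefore changes the integral in \eqref{duhamel} by $O(u)\Lambda(x_v)/n$. The last term of \eqref{duhamel} and the integral $\int_t^\infty e^{-r_*s}\beta(s)ds$ are both $O(ue^{-r_*s_*}e^{-r(t-s_*)/2})$. We conclude that
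\[
n\log(g(0)/g_*)\sim n\tilde g(0)\sim\Lambda(x_v)\sim\Lambda(x/v).
\]
The last step holds because $\Lambda(x)$ is increasing and $\Lambda(x)/x$ is decreasing. This proves \eqref{Glate}.

Now let $x\to0$ and put $\rho_*=r_*/\lambda$. Then
\[
\Lambda(x)=\frac{(1-q)N}{\lambda}\int_0^1\frac{x\,w^{\rho_*-1}}{x+w}\,dw .
\]
If $r<\lambda$, scaling $w$ by $x$ shows that the integral is equivalent to $x^{\rho_*}\pi/\sin(\pi\rho)$, and $\rho_*\to\rho$. If $r\ge\lambda$, then $\rho_*\ge1$. For fixed $\ell$ the range $w<\ell x$ contributes $O(x^{\rho_*})$, whereas the range $w>x$ contributes at least $\frac12x^{\rho_*}\log(1/x)$. So only $w>\ell x$ matters. On that range, replacing $x$ by $x/v$ multiplies the integrand by $v^{-1}(1+O(1/\ell))$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{many}
If $\kappa(t)\to\infty$, then $M\delta\to\infty$ at $z=z_t$.
\end{lemma}

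\begin{proof}
For $t\le\zeta$ this follows from \eqref{earlydelta}. Suppose that $t>\zeta$ and $M\delta\le v/2$ along a subsequence, for some constant $v$. Since $\delta\ge1-p_t\ge x/M$ and $\delta\ge1-z_t$, we have $x\le v/2$ and $z_t\ge e^{-v/M}$. By convexity,
\[
K_t(-v/M)-K_t(-2v/M)\le\frac vMK_t'(\log z_t)=v .
\]
We estimate the left side by \eqref{Glate}. The first factor there contributes at least $cXx/(q+x)$. Next, $\Lambda(x/v)\ge(1+c)\Lambda(x/(2v))$. This follows from Lemma \ref{transform} when $x\to0$, and from strict monotonicity when $x$ has a positive limit. So the last factor contributes at least $c\Lambda(x)$. Hence $c\kappa(t)\le v$, which is a contradiction.
\end{proof}

\subsubsection{Results for a Single Time}

In this section $z=z_t$, $\vartheta=\log z$, $\sigma=\sigma_t$, $Y=Y(t)$, and $\varphi(\xi)=\EE_\QQ e^{i\xi(Y-M)}$.

\begin{lemma}\label{fourier}
Suppose that $M\delta\to\infty$. Then $\sigma^2\asymp M/\delta$, and $(Y-M)/\sigma$ is asymptotically standard normal under $\QQ$. Moreover, for every fixed $\ell>0$,
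\begin{equation}\label{L1}
\int_{|\xi|\le\sigma(\pi\wedge\ell|\vartheta|)}\big|\varphi(\xi/\sigma)-e^{-\xi^2/2}\big|\,d\xi\to0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the variance.} Given $Z_0$, the mean and variance of $Y$ are
\[
\hat M=M_1+u\int_0^tZ_0b_1,\qquad V=X\,\Var_\QQ U+u\int_0^tZ_0b_2 .
\]
By \eqref{bj}, $\EE_\QQ V\le2M/\delta$. For the lower bound, suppose first that $M_2\ge\varepsilon M/2$. By \eqref{change}, the initial interval $\{s:\delta_s\le2\delta\}$ carries at least half of $\int_0^tb_1$. As $\EE_\QQ Z_0$ is nonincreasing, it also carries at least half of $M_2$. Thus $\EE_\QQ V\ge M_2/(4\delta)$. Otherwise $X/\delta\ge M_1\ge(1-\varepsilon/2)M$, which forces $1-\delta\ge\varepsilon/2$. Then $X\,\Var_\QQ U\ge M_1(1-\delta)/\delta\ge cM/\delta$. In both cases $\EE_\QQ V\asymp M/\delta$.

From \eqref{var}, \eqref{bj} and \eqref{small} we get $\Var_\QQ\hat M=o(M/\delta)$ and $\Var_\QQ V=o(M/\delta^3)$. Therefore $\sigma^2\sim\EE_\QQ V\asymp M/\delta$. In addition, $(\hat M-M)/\sigma\to0$ and $V/\sigma^2\to1$ in probability.

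\emph{Step 2: the normal limit.} The third moments satisfy
\[
X\,\EE_\QQ U^3+u\,\EE_\QQ\int_0^tZ_0b_3\le\frac{6M}{\delta^2}\le\frac{C\sigma^3}{\sqrt{M\delta}} .
\]
Lyapunov's expansion, applied to the $X$ copies of $U$ and to the Poisson sum, shows that the conditional characteristic function of $(Y-\hat M)/\sigma$ converges in probability to $e^{-\xi^2/2}$. By Step 1, $\varphi(\xi/\sigma)\to e^{-\xi^2/2}$.

\emph{Step 3: a Gaussian bound.} Let $|\xi|\le\pi$, $c_\xi=1-\cos\xi$ and $\Omega=c_\xi/(1+2c_\xi/\delta^2)$. Then $\Omega\asymp\xi^2\wedge\delta^2$ and $\Omega\le\delta^2/2$. Let $\varphi_s$ be the characteristic function of the geometric law with mean $1/\delta_s$. Direct computation gives
\begin{align}
1-{\rm Re}\,\varphi_s(\xi)&=\frac{(2-\delta_s)c_\xi}{\delta_s^2+2(1-\delta_s)c_\xi}\ge\frac{b_2(s)}{b_0(s)}\,\Omega,\label{geo}\\
1-\big|\EE_\QQ e^{i\xi U}\big|^2&=\frac{2c_\xi\delta^2\,\Var_\QQ U}{\delta^2+2(1-\delta)c_\xi}\ge2\Omega\,\Var_\QQ U .\nonumber
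\end{align}
Hence $|\varphi(\xi)|\le\EE_\QQ e^{-\Omega V}$. Since $\Omega b_2\le h$, we may apply \eqref{laplace} with $\tilde k=u\Omega b_2$. This yields
\begin{equation}\label{gauss}
|\varphi(\xi)|\le\exp\big(-c\sigma^2(\xi^2\wedge\delta^2)\big),\qquad|\xi|\le\pi .
\end{equation}
Dominated convergence now handles the range $|\xi|\le\sigma\delta$ in \eqref{L1}. As $\sigma\delta\asymp\sqrt{M\delta}\to\infty$, it remains to show that
\begin{equation}\label{rest}
\sigma\int_{\delta\le|\xi|\le\pi\wedge\ell|\vartheta|}|\varphi(\xi)|\,d\xi\to0 .
\end{equation}
If $t>\zeta$, then $|\vartheta|\le C(1-z)\le C\delta$. By \eqref{gauss}, the left side of \eqref{rest} is at most $C\ell\sigma\delta e^{-c\sigma^2\delta^2}$, which tends to zero.

\emph{Step 4: a polynomial bound for $t\le\zeta$.} Let $\delta\le|\xi|\le\pi\wedge\ell\vartheta$. By \eqref{f}, $f_t(z)\ge(1-q)\vartheta/\delta$. Therefore
\[
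\big|\EE_\QQ e^{i\xi U}\big|\le\frac1{f_t(z)}+\frac{\delta}{|1-(1-\delta)e^{i\xi}|}\le\frac{C_\ell\,\delta}{|\xi|}.
\]
For the Poisson sum, \eqref{geo} shows that $1-{\rm Re}\,\varphi_s(\xi)\ge c$ when $\delta_s\le|\xi|$. Apply \eqref{laplace} with $\tilde k(s)=cub_0(s)\mathbf 1\{s\le1,\ \delta_s\le|\xi|\}$. By \eqref{change} and the bound $\EE_\QQ Z_0(s)\ge ne^{-rs}$, the characteristic function of the Poisson sum has modulus at most
\[
\exp\Big(-cN\log\frac{\delta_{1\wedge t}\wedge|\xi|}{\delta}\Big).
\]
If $t\le1$, then $\delta_{1\wedge t}=1$. If $t>1$, then
\[
\delta_1\ge(p_t-p_{t-1})z\ge(e^\lambda-1)(1-p_t)z\ge(e^\lambda-1)(z-1).
\]
In both cases $\delta_{1\wedge t}\ge|\xi|/C_\ell$. Thus $|\varphi(\xi)|\le(C_\ell\delta/|\xi|)^{cm}$ whenever $|\xi|\ge C_\ell\delta$. We take the geometric mean of this bound and \eqref{gauss}. Since $m\to\infty$, we obtain
\[
|\varphi(\xi)|\le e^{-c\sigma^2\delta^2}\min\{1,(C_\ell\delta/\xi)^2\},
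\]
and \eqref{rest} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixedtime}]
Lemma \ref{fourier} applies, by Lemma \ref{many}. Put $\omega=\sigma|\vartheta|$. Let $\mathcal A$ be the event $\{Y\ge M\}$ if $t\le\zeta$, and $\{Y<M\}$ otherwise. By the definition of $\QQ$,
\[
z^j\,\PP(Y=M+j)=e^{-I_t}\,\QQ(Y=M+j),\qquad \bar T(t)=e^{-I_t}\,\EE_\QQ\big[e^{-|\vartheta||Y-M|};\mathcal A\big].
\]
Note that $\sigma\to\infty$. By passing to subsequences, it suffices to treat three cases.

\emph{(a) $\omega$ is bounded.} Then $z\to1$. The normal limit gives $e^{I_t}\bar T(t)=\Psi(\omega)+o(1)$ and $\sup_j\QQ(Y=M+j)\to0$. All the claims follow.

\emph{(b) $\omega\to\infty$ and $\vartheta\to0$.} Let $\nu_n$ be $\omega$ times the law of $|\vartheta|(Y-M)$ under $\QQ$. Let $F$ be continuous and integrable, with a compactly supported Fourier transform $\hat F$. Then
\[
\int F(s-s')\,\nu_n(ds)=\frac1{2\pi}\int\hat F(\xi/\omega)\,e^{-i\xi s'/\omega}\,\varphi(\xi/\sigma)\,d\xi .
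\]
By \eqref{L1}, this is bounded uniformly in $s'$ and $n$, and for $s'=0$ it tends to $(2\pi)^{-1/2}\int F$. Fix one such $F$ that is everywhere positive, for instance a sum of two Fej\'er kernels with no common zero. The uniform bound shows that $\nu_n$ gives mass at most $C$ to every unit interval. Apply the limit to the functions $e^{i\xi s}F(s)$, and use L\'evy's continuity theorem for the finite measures $F\,d\nu_n$. It follows that $\nu_n$ converges vaguely to $ds/\sqrt{2\pi}$.

Hence $\omega e^{I_t}\bar T(t)\to1/\sqrt{2\pi}$. Also $\omega\,\QQ(Y=M+j)$ is uniformly bounded, and it tends to zero for fixed $j$. Since $z\to1$, the claims follow.

\emph{(c) $|\vartheta|\ge c$.} For large $\ell$, the range in \eqref{L1} is $|\xi|\le\pi\sigma$. By Fourier inversion, $\sigma\,\QQ(Y=M+j)$ is uniformly bounded, and it tends to $1/\sqrt{2\pi}$ for fixed $j$. Summing a geometric series gives
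\[
e^{I_t}\bar T(t)\sim\frac{z}{|z-1|}\cdot\frac1{\sigma\sqrt{2\pi}} .
\]
Since $\omega\to\infty$, the claims follow in this case too.
\end{proof}

\subsubsection{Results for the First Passage}

\begin{proof}[Proof of Proposition \ref{reflection}]
If $q=0$, the probability and the sum both vanish. Let $q>0$, and define
\[
\chi(j)=\mathbf 1\{j<M\}-q^{j-M}\mathbf 1\{j>M\},\qquad\Xi(\tau,i)=\EE_{i,M}\,\chi(Y(\tau)).
\]
By the strong Markov property, it suffices to show that
\begin{equation}\label{goal}
\EE\big[\,|\Xi(t-\gamma,Z_0(\gamma))|;\ \gamma\le t\,\big]=o\big(\bar T(t)\big).
\end{equation}

We start with two bounds on $\Xi$. Since $|\chi(j)|\le w_\tau^{j-M}$, Lemma \ref{return} gives
\begin{equation}\label{far}
|\Xi(\tau,i)|\le B_\tau^M .
\end{equation}
Next let $n'=n/\sqrt u$, fix $\ell$, and start the process from $(i,M)$ with $i\le n'$. A mutation occurs before time $\ell/M$ with probability at most $\ell un'/M\to0$. Up to that time, $Y-M$ can therefore be coupled to agree with probability $1-o(1)$ with a random walk $S$ that jumps up at rate $r_1M$ and down at rate $d_1M$. This walk satisfies $\PP(S(\tau)=-j)=q^j\,\PP(S(\tau)=j)$, so $\EE\chi(M+S(\tau))=0$. Hence
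\begin{equation}\label{near}
\sup\{|\Xi(\tau,i)|:\ \tau\le\ell/M,\ i\le n'\}\to0 .
\end{equation}
There is a constant $C_1>1$ such that $C_1^{Z_0}$ is a supermartingale under $\PP$ and under $\QQ$. Since $n'/n\to\infty$, for every constant $C$ we have
\begin{equation}\label{trunc}
\PP\Big(\sup_sZ_0(s)>n'\Big)+\QQ\Big(\sup_{s\le t}Z_0(s)>n'\Big)+\sup_s\EE\big[Z_0(s);Z_0(s)>n'\big]=o(e^{-Cn}).
\end{equation}

\emph{Early recurrence.} Let $t\le\zeta$. For $\tau\ge\ell/M$ we have $B_\tau^M\le e^{-c\ell}$. So \eqref{far} and \eqref{near} show that $\Xi\to0$ uniformly in $\tau\ge0$ and $i\le n'$. Because $z\ge1$, Jensen's inequality gives $\EE_{i,M}z^{Y(\tau)}\ge z^M$. Therefore
\[
\PP\big(\gamma\le t,\ Z_0(\gamma)>n'\big)\le e^{-I_t}\,\QQ\Big(\sup_{s\le t}Z_0(s)>n'\Big).
\]
This is $o(\bar T(t))$. Indeed, $\bar T(t)\ge ce^{-I_t}/\sigma$ by Proposition \ref{fixedtime}, and $\sigma\le CM$ by Lemma \ref{fourier}. The left side of \eqref{goal} is thus $o(\PP(\gamma\le t))$, as $\bar T(t)\le\PP(\gamma\le t)$. The sum in the proposition is at most $\bar T(t)$, so this estimate also gives $(1-o(1))\PP(\gamma\le t)\le2\bar T(t)$. This proves \eqref{goal}.

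\emph{Late recurrence.} Let $t>\zeta$, so that $\bar T(t)=L(t)$. We show that $L$ decays strictly more slowly than the bound in \eqref{far}. The forward equation reads
\[
-L'(s)=\EE\big[r_1(M-1)+uZ_0(s);\ Y(s)=M-1\big]-d_1M\,\PP(Y(s)=M).
\]
By \eqref{cure}, $L(s)\ge\Pi/2\ge e^{-Cn}$. Together with \eqref{trunc} and $un'=o(M)$, this shows that the term containing $Z_0$ is $o(M)L(s)$. Since $\kappa$ is decreasing, Proposition \ref{fixedtime} applies to every sequence $s\in(\zeta,t]$, so \eqref{local} holds uniformly on this interval. Using it with $j=-1$ and $j=0$, we get
\begin{equation}\label{hazard}
-L'(s)/L(s)=M\big(H(z_s)+o(1)\big)\qquad\text{uniformly in }s\in(\zeta,t].
\end{equation}
Proposition \ref{fixedtime} also gives $L(\zeta)\to1/2$. Hence $\PP(\gamma>s)\le3L(s\vee\zeta)$ for all real $s$. Now integrate \eqref{hazard} over $[(t-\tau)\vee\zeta,t]$, and use \eqref{zw} with $s_0=\zeta_0+\tau_0+1$. Uniformly in $0\le\tau\le\tau_0+1$, we obtain
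\begin{equation}\label{growth}
\PP(\gamma>t-\tau)\le3L(t)\exp\Big(M\int_0^\tau H(w_{\zeta_0+s})\,ds+o(1)M\tau\Big).
\end{equation}
By compactness, $H(w_s)-H(w_{\zeta_0+s})\ge c$ for $0\le s\le\tau_0+1$.

Fix an integer $\ell$, and split \eqref{goal} according to the value of $t-\gamma$.
\begin{itemize}
\item The part with $t-\gamma<\ell/M$ is $o(L(t))$, by \eqref{near}, \eqref{trunc} and \eqref{growth}.
\item For $\ell\le j\le\tau_0M$, the part with $j\le M(t-\gamma)<j+1$ is at most
\[
B_{j/M}^M\,\PP\big(\gamma>t-(j+1)/M\big)\le Ce^{-cj}L(t),
\]
by \eqref{far}, \eqref{B} and \eqref{growth}.
\item The part with $t-\gamma\ge\tau_0$ is at most $B_{\tau_0}^M\le e^{-cn}\Pi=o(L(t))$.
\end{itemize}
The total is at most $(Ce^{-c\ell}+o(1))L(t)$. Letting $\ell\to\infty$ proves \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{tauber}}\label{app_late}

We use the extended continuity theorem \cite[Section XIII.1, Theorem 2a]{Feller}. It states that if the Laplace transforms of measures on $[0,\infty)$ converge to a finite limit for all $v>0$, then the limit is the transform of a measure, and the distribution functions converge at the continuity points of that measure.

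Since $\kappa(t)=O(1)$ and $m\to\infty$, we have $x\to0$. Write $Y=Y(t)$.

Suppose first that $q=0$. Then $X$ and $\Lambda$ are bounded, and we may assume that $X$ is constant and $\Lambda\to\Lambda_0$. By Lemma \ref{transform},
\[
\frac{\EE e^{-vY/M}}{g_*^nx^X}\to v^{-X}\exp(\Lambda_0v^{-\rho}).
\]
The limit is the transform of the measure with distribution function
\[
s\mapsto\sum_{k\ge0}\frac{\Lambda_0^ks^{X+\rho k}}{k!\,\Gamma(1+X+\rho k)} .
\]
This function is continuous and positive at $s=1$, which proves the claim.

Now let $q>0$. Then $A$ and $\Lambda$ are bounded, and Lemma \ref{transform} gives
\begin{equation}\label{excess}
G_t(e^{-v/M})-\Pi\sim\Pi\big(\exp(A/v+\Lambda v^{-\rho})-1\big).
\end{equation}
Consider the measure $\nu(\cdot)=\PP(Y/M\in\cdot\,,\ \mathcal E^c)$. Its transform is
\[
G_t(e^{-v/M})-\Pi+\EE\big[1-e^{-vY/M};\mathcal E\big].
\]
We claim that the last term is $o(\Pi(A+\Lambda))$. It is at most $(v/M)\EE[Yq^Y]$. For fixed $\ell\ge1$, large $n$ and all $j\ge0$,
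\[
e^{-\ell j/M}-e^{-2\ell j/M}\ge\frac{\ell j}Me^{-2\ell j/M}\ge\frac{\ell j}Mq^j .
\]
So the term is at most $(v/\ell)\big(G_t(e^{-\ell/M})-G_t(e^{-2\ell/M})\big)$. By \eqref{excess}, this is eventually at most $C(v/\ell)\Pi(A+\Lambda)$, with $C$ independent of $\ell$. Letting $\ell\to\infty$ proves the claim.

Let $\nu'$ be the measure with distribution function $s\mapsto W(As,\Lambda s^\rho)-1$. Its transform is $\exp(A/v+\Lambda v^{-\rho})-1$. Pass to a subsequence along which $A$, $\Lambda$ and $A/(A+\Lambda)$ converge. The series for $W$ shows that the distribution function of $\nu'/(A+\Lambda)$ converges to a continuous function that is positive at $1$. This holds even if $A+\Lambda\to0$. The transforms of $\nu/(\Pi(A+\Lambda))$ and $\nu'/(A+\Lambda)$ have the same limit. Hence
\[
\PP(Y<M,\ \mathcal E^c)\sim\Pi\,\big(W(A,\Lambda)-1\big).
\]
Finally, $\Pi-q^M\le\PP(Y<M,\ \mathcal E)\le\Pi$. Adding the two estimates completes the proof. \qed

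\subsection{Proofs of Theorem \ref{explicit} and Corollary \ref{veryearly}}\label{app_explicit}

\begin{proof}[Proof of Theorem \ref{explicit}]
The function $\Phi/m$ is a convex combination of $\log\frac{1-q\theta}{1-\theta}$ and $(\lambda+r)\psi_\theta(0)$. Each of these has a positive second derivative on $(-\infty,1)$, and a first derivative that runs from $0$ to $\infty$ and equals $1-q$ at zero. So there is a compact interval in $(-\infty,1)$ that contains a fixed neighborhood of $0$ and of all the $\theta_y$. On this interval $\Phi''\asymp m$, and $|\theta_y|\asymp|y|$. The estimates below are uniform for $\theta$ in a fixed complex neighborhood of the interval.

Let $t=\zeta_n(a)-y$ and $E=e^{-\lambda t}$. By \eqref{mean},
\begin{equation}\label{ME}
ME=e^{\lambda y}\Big(m-\frac{Ne^{-(\lambda+r)\zeta_n(a)}}{\lambda+r}\Big)+O(E).
\end{equation}
Since $m=o(n)$, we have $E\asymp m/n\to0$. Both $E$ and $Ne^{-(\lambda+r)t}$ are $o(m^2/n)$.

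Put $z(\theta)=(1-q\theta E)/(1-\theta E)$. By \eqref{f}, this choice of $z$ gives
\[
h(s)-1=k_\theta(s):=\frac{(1-q)\theta}{e^{\lambda s}-\theta},\qquad f_t(z(\theta))=\frac{1-q\theta}{1-\theta}.
\]
Expanding the logarithm and using \eqref{ME}, we find that
\begin{equation}\label{logz}
M\log z(\theta)=(1-q)m\theta e^{\lambda y}+\frac{(1-q^2)\theta^2e^{2\lambda y}m^2}{2an}+o(m^2/n).
\end{equation}
Next we iterate \eqref{integral} twice with $k=uk_\theta$. Extending the integrals from $t$ to $\infty$ costs $O(Ne^{-(\lambda+r)t})$ in the first-order term and $o(N^2/n)$ in the second-order term. Thus
\[
n\log g(0)=N\psi_\theta(0)+\frac{N^2}n\Big[\int_0^\infty e^{-rs}\big(k_\theta\psi_\theta+r_0\psi_\theta^2\big)ds-\frac{\psi_\theta(0)^2}2\Big]+o(m^2/n).
\]
Since $k_\theta=r\psi_\theta-\partial_s\psi_\theta$, an integration by parts turns the bracket into $\frac{r_0+d_0}2\int_0^\infty e^{-rs}\psi_\theta^2\,ds$. Together with \eqref{logz}, this gives
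\[
F(\theta):=M\log z(\theta)-\log G_t(z(\theta))=(1-q)m\theta e^{\lambda y}-\Phi(\theta)+D(\theta,y)+\Delta(\theta),
\]
where $\Delta$ is analytic and $\Delta=o(m^2/n)$. Cauchy's estimate gives $\Delta''=o(m^2/n)$ on the real interval. Also $\Delta(0)=0$ and $F'(0)=(1-q)E\,(M-\EE Y(t))$. So \eqref{mean} and \eqref{ME} give
\[
\Delta'(0)=O(E)+\frac{(1-q)Ne^{-(\lambda+r)\zeta_n(a)}}{\lambda+r}\big(e^{(\lambda+r)y}-e^{\lambda y}\big)=O(m/n)+o(|y|m^2/n).
\]
Since $D$ vanishes to second order at $\theta=0$, it follows that
\[
\Delta(\theta_y)=o(1)+o(y^2m^2/n),\qquad F'(\theta_y)=O(m/n+|y|m^2/n),\qquad F''=-\Phi''+o(m).
\]
Therefore $F$ has a critical point $\theta^*=\theta_y+O(1/n+|y|m/n)$. By uniqueness of the saddlepoint, $z_t=z(\theta^*)$. Hence
\[
I_t=F(\theta_y)+O\big(m(\theta^*-\theta_y)^2\big)=J(y)+D(\theta_y,y)+o(1)+o(y^2m^2/n).
\]

It remains to evaluate the prefactor. Write $\vartheta(\theta)=\log z(\theta)$. We have $\sigma_t^2\vartheta'(\theta^*)^2=-F''(\theta^*)$ and $\vartheta(\theta^*)=(1+O(E))\,\theta^*\vartheta'(\theta^*)$. Thus
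\[
\sigma_t|\log z_t|=(1+o(1))\,|\theta_y|\sqrt{\Phi''(\theta_y)}+o(1).
\]
These errors change $\Psi$ by a factor $1+o(1)$. Finally $z_t\to1$ and $\kappa(t)\to\infty$, so Theorem \ref{main} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{veryearly}]
Let $P=M\log(1/p_t)$. The claim is that $\log\PP(\gamma\le t)\sim-P$. By \eqref{zeta},
\[
P\ge M(1-p_t)\ge x\ge cme^{\lambda(\zeta-t)},
\]
so $m=o(P)$. The factor in front of $e^{-I_t}$ in \eqref{mainformula} lies between $c/(1+\sigma_t\log z_t)$ and $C$. Since $\sigma_t\le CM$ and $z_t<1/p_t$, we have $\sigma_t\log z_t\le CP$. It is therefore enough to show that $I_t\sim P$.

The bound $I_t\le P$ holds because $1\le z_t<1/p_t$. For the converse, fix $\eta\in(0,1)$ and take $z=p_t^{-(1-\eta)}$. Then $\delta=1-p_t^\eta\ge\eta(1-p_t)$. As $z-1\le z(1-p_t)$, \eqref{f} gives $f_t(z)\le2z/\eta$. The function $h-1$ is the difference between $b_0$ at $z$ and $b_0$ at $1$. So \eqref{change} yields
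\[
\int_0^t(h(s)-1)\,ds=\frac1{r_1}\log\frac{1-p_t}\delta\le\frac1{r_1}\log\frac1\eta .
\]
By Lemma \ref{sensitive}, $n\log g(0)\le CN\log(1/\eta)$. Since $z_t$ maximizes $M\log z-\log G_t(z)$, we conclude that
\[
I_t\ge(M-X)\log z-C_\eta m=(1-\eta-o(1))P .
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
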